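\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{openproblem}[theorem]{Open Problem}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Sg}{\mathscr{S}}
\newcommand{\Mon}{\mathscr{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trans}[4]{#1\xrightarrow{#2/#3}#4}
\newcommand{\problem}[3][]{\par\smallskip
  \begin{tabular}{lp{0.72\textwidth}}
  \if\relax\detokenize{#1}\relax\else
  \textnormal{\textbf{Constant:}}&#1\\\fi
  \textnormal{\textbf{Input:}}&#2\\
  \textnormal{\textbf{Question:}}&#3
  \end{tabular}\par\smallskip\noindent}

\title{The Freeness Problem for Automaton Semigroups\\
with Two Letters or Two States}
\author{Claude}
\date{Autonomous unpublished manuscript}

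\begin{document}
\maketitle

\begin{abstract}
We prove that it is undecidable whether a bireversible automaton over the binary alphabet generates a free semigroup or a free monoid. For the same automata, one can neither decide whether the states form a basis nor whether there is a length function. Undecidability of freeness was previously known for non-invertible automata over $25$ letters, by a theorem of D'Angeli, Rodaro and W\"achter, and our results answer five of their six numbered open problems. Towards the remaining one, we show that freeness is undecidable for automaton monoids of linear activity. We also prove undecidability for automata with only two states. Both the number of letters and the number of states are optimal. The freeness problem for automaton groups remains open.
\end{abstract}

\section{Introduction}

Grigorchuk's group of intermediate growth is generated by a transducer with five states and two letters. It is the best known example of how much algebraic complexity a very small machine can produce. Each state of such a machine, simply called an \emph{automaton} in this area, transforms input words into output words. The transformations generate an \emph{automaton semigroup} and, if they are bijective, an \emph{automaton group} (see \cite{GNS,Nek} for introductions). Grigorchuk, Nekrashevych and Sushchanski\u{\i} \cite[Problem~7.2.1(b)]{GNS} asked which properties of these structures can be decided from the automaton, and their list includes finiteness and freeness.

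For semigroups, both properties are undecidable. Finiteness was settled by Gillibert \cite{Gil}. Freeness was settled by D'Angeli, Rodaro and W\"achter \cite{DRW}, who reduce Post's Correspondence Problem to it using automata over $25$ letters. Their reduction destroys freeness by destroying cancellativity, so it cannot produce invertible automata. (An earlier claim about the invertible case was withdrawn, see \cite{DRW20} and its erratum.) They asked about the binary alphabet, about invertible automata and about several related problems. On the positive side, Klimann \cite{Kli} showed that, among invertible and reversible automata, freeness of the semigroup is decidable for two states and finiteness is decidable for two letters.

Freeness is also undecidable for semigroups of integer matrices \cite{KBS,CHK} and, by a recent preprint of Yang and Zhang \cite{YZ}, for groups of integer matrices. Such groups embed into automaton groups \cite{BS}. This does not answer the question for automata, however. An automaton that contains a given transformation also contains all states reachable from it, and these usually satisfy relations of their own.

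Our main result (Theorem~\ref{thm:main}) is that the freeness problems for automaton semigroups and monoids are undecidable over the \emph{binary} alphabet, even for \emph{bireversible} (in particular, invertible) automata. Moreover, the semigroup we construct is either free with the whole state set as its basis or not free at all. This answers Open Problems~5.1, 5.2, 5.3 and~5.6 of \cite{DRW}. The same construction shows that the existence of a length function is undecidable (Theorem~\ref{thm:length}), which answers Open Problem~5.4.

The idea is to encode a symbol by an entire component of an automaton rather than by a single state. Passing to a reachable state then leaves the encoded word unchanged. Suitable components are provided by a theorem of Vorobets and Vorobets \cite{VV}. We combine them with two familiar tools: the encoding of Post's problem into direct products of free semigroups (as in \cite{KBS,CHK}) and the action of a direct power on interleaved words.

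A second construction shows that freeness is undecidable for automata with \emph{two states} (Theorem~\ref{thm:two}). Thus, Klimann's theorem does not extend to arbitrary two-state automata. A third one gives undecidability for monoids of \emph{linear activity} (Theorem~\ref{thm:linear}). This was suspected in \cite{DRW} and leaves only the bounded case of their Open Problem~5.5. Both constructions use an idea from \cite{DRW}: two symbols can only be told apart by a test that fails if they are followed by a solution.

We do not settle the problem for groups. Section~\ref{sec:groups} explains why, for groups, the question whether the states form a basis depends only on the bireversible part of the automaton.

\section{Preliminaries}

\paragraph{Free Semigroups, Monoids and Groups.}
We write $B^+$, $B^*$ and $F(B)$ for the free semigroup, monoid and group with basis $B$, and $\eps$ for the empty word. Elements of $F(B)$ are identified with reduced words over $B^{\pm}=B\uplus B^{-1}$. Free semigroups and monoids are cancellative. The basis of a free semigroup consists precisely of the elements that are not a product of two elements. For a subset $Y$ of a group, $\langle Y\rangle_+$ is the subsemigroup generated by $Y$, and $Y$ is a \emph{code} if different finite sequences over $Y$ have different products.

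A \emph{length function} of a semigroup is a homomorphism to $(\mathbb{N}_{>0},+)$. A \emph{proper length function} of a monoid is a homomorphism to $(\mathbb{N},+)$ that vanishes only at the neutral element. By Levi's lemma, a semigroup (monoid) with a (proper) length function is free if and only if it is equidivisible \cite[Section~7.1]{How}. We need nothing else about equidivisibility.

\paragraph{Automata.}
An \emph{automaton} $\T=(Q,\Sigma,\delta)$ consists of finite, non-empty sets $Q$ of \emph{states} and $\Sigma$ of \emph{letters} and of a set $\delta$ of \emph{transitions} $\trans{p}{x}{y}{q}$ with $p,q\in Q$ and $x,y\in\Sigma$. All our automata are complete and deterministic: there is exactly one transition for every pair $(p,x)$. We write $y=x^p$ and $q=p|_x$. This notation extends to \emph{state sequences} $\bm p,\bm q\in Q^*$ and words $u\in\Sigma^*$ by
\begin{equation}\label{eq:rules}
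\begin{aligned}
 x^{\bm{pq}}&=(x^{\bm p})^{\bm q}, &
 (\bm{pq})|_x&=\bm p|_x\;\bm q|_{x^{\bm p}},\\
 (xu)^{\bm p}&=x^{\bm p}\,u^{\bm p|_x},\qquad &
 \bm p|_{xu}&=(\bm p|_x)|_u ,
\end{aligned}
\end{equation}
where the empty sequence acts as the identity. We call $\bm p|_u$ a \emph{section} of $\bm p$. Note that the leftmost state acts first. The opposite convention is used in \cite{DRW}, but this affects none of our decision problems.

\paragraph{Automaton Semigroups and Monoids.}
We write $\bm p=_\T\bm q$ if $u^{\bm p}=u^{\bm q}$ for all $u\in\Sigma^*$. Such a \emph{relation} is \emph{proper} if $\bm p\neq\bm q$. The semigroup and the monoid \emph{generated} by $\T$ are $\Sg(\T)=Q^+/{=_\T}$ and $\Mon(\T)=Q^*/{=_\T}$. The first part of the next fact is immediate from \eqref{eq:rules}, and the second follows by induction on the length of the input word.

\begin{fact}\label{fct:relations}
\begin{enumerate}
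\item If $\bm p=_\T\bm q$, then $x^{\bm p}=x^{\bm q}$ and $\bm p|_x=_\T\bm q|_x$ for all $x\in\Sigma$.
\item Let $E\subseteq Q^*\times Q^*$. Suppose that, for all $(\bm p,\bm q)\in E$ and $x\in\Sigma$, we have $x^{\bm p}=x^{\bm q}$ and the sections $\bm p|_x$, $\bm q|_x$ are identical or form a pair in $E$. Then $\bm p=_\T\bm q$ for all $(\bm p,\bm q)\in E$.
\end{enumerate}
\end{fact}

\paragraph{Bireversible Automata.}
An automaton is \emph{invertible} if every transition $\trans{p}{x}{y}{q}$ is determined by $(p,y)$. In this case, we may add inverse states with the transitions $\trans{p^{-1}}{y}{x}{q^{-1}}$, and \eqref{eq:rules} defines an action of $F(Q)$ on $\Sigma^*$ with sections in $F(Q)$. The automaton is \emph{bireversible} if every transition is determined by each one of the four pairs $(p,x)$, $(p,y)$, $(q,x)$ and $(q,y)$.

\begin{fact}\label{fct:powers}
In a bireversible automaton with state set $P$, let $\bm p$ be a word over $P^{\pm}$, let $y=x^{\bm p}$ and let $\bm q=\bm p|_x$. Then either of the words $\bm p,\bm q$ together with either of the letters $x,y$ determines all four of them.
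\end{fact}
\begin{proof}
Adding the inverse states preserves bireversibility. We have a chain of transitions $\trans{p_j}{x_{j-1}}{x_j}{q_j}$, $1\le j\le m$, with $x_0=x$ and $x_m=y$. If all $p_j$ or all $q_j$ are known, we recover these transitions one by one, going forwards from $x_0$ or backwards from $x_m$.
\end{proof}

The following is the only substantial result on automata that we import.

\begin{fact}[{Vorobets and Vorobets \cite[Theorem~1.3]{VV}}]\label{fct:VV}
There is a computable sequence of bireversible automata $\mathcal A_1,\mathcal A_2,\dots$ over $\{0,1\}$, where $\mathcal A_j$ has $2j+1$ states, with the following property. For every $m$, if $P$ is the state set of the disjoint union of $\mathcal A_1,\dots,\mathcal A_m$, then $F(P)$ acts faithfully on $\{0,1\}^*$.
\end{fact}

\paragraph{Post's Correspondence Problem.}
The problem \textsc{PCP}
\problem{disjoint alphabets $I=\{1,\dots,n\}$ and $\Lambda$, and homomorphisms $\varphi,\psi\colon I^+\to\Lambda^+$}{is there a \emph{solution}, i.e.\ some $\bm i\in I^+$ with $\varphi(\bm i)=\psi(\bm i)$?}
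is undecidable \cite{Post}. We fix an instance for the rest of the paper.

\section{The Freeness Problem over the Binary Alphabet}\label{sec:binary}

We proceed in two steps. First, we turn a finite subset $Y$ of a direct product of free groups into a bireversible automaton $\T_Y$. Then we choose $Y$ according to the \textsc{PCP} instance.

\paragraph{Definition of the Automaton $\T_Y$.}
Let $D=D_1\uplus D_2\uplus D_3$ be a finite set of \emph{colours} (indices are read modulo $3$), and let
\[
 Y\subseteq F(D_1)\times F(D_2)\times F(D_3)\subseteq F(D)^3
\]
be finite and non-empty. We close $Y$ under the rotation $\rho(w_1,w_2,w_3)=(w_2,w_3,w_1)$ and obtain $Z=Y\cup\rho(Y)\cup\rho^2(Y)$.

Take the disjoint union from Fact~\ref{fct:VV} for $m=|D|$, with state set $P$, and give each $\mathcal A_j$ its own colour. This defines a surjection $\kappa\colon P\to D$. We extend $\kappa$ to inverse states by $\kappa(p^{-1})=\kappa(p)^{-1}$, then letter by letter to words, and finally to triples. No transition changes the colour, so
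\begin{equation}\label{eq:colour}
 \kappa(\bm p|_x)=\kappa(\bm p)
\end{equation}
holds for all words $\bm p$ over $P^\pm$ and all $x\in\{0,1\}$.

The state set $Q$ of $\T_Y$ consists of \emph{all} triples of words over $P^\pm$ whose letterwise colouring is one of the triples of reduced words in $Z$. Such words are themselves reduced, so $Q$ is a finite subset of $F(P)^3$. The alphabet is $\{0,1\}$ and the transitions are
\[
 (\bm p_1,\bm p_2,\bm p_3)\xrightarrow{\;x\,/\,x^{\bm p_1}\;}
 (\bm p_2,\bm p_3,\bm p_1|_x).
\]
The target belongs to $Q$ by \eqref{eq:colour} and because $\rho(Z)=Z$. Clearly, $\T_Y$ can be computed from $Y$.

\begin{proposition}\label{prop:transfer}
The automaton $\T_Y$ is bireversible. Two state sequences act in the same way if and only if they have the same product in $F(P)^3$.
\end{proposition}
\begin{proof}
The source of a transition determines $\bm p_2$, $\bm p_3$ and $\bm p_1$. Its target determines $\bm p_2$, $\bm p_3$ and $\bm p_1|_x$. In both cases, the input or the output determines the remaining data by Fact~\ref{fct:powers}. Hence, $\T_Y$ is bireversible.

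For $\nu\in\{1,2,3\}$, let the $\nu$-th \emph{track} of a binary word be the subsequence at the positions $\nu,\nu+3,\nu+6,\dots$ Let $F(P)^3$ act on $\{0,1\}^*$ by applying the $\nu$-th entry to the $\nu$-th track. This action is faithful by Fact~\ref{fct:VV}. If $u$ has the tracks $u_1,u_2,u_3$, then $xu$ has the tracks $xu_3,u_1,u_2$. Therefore, $(\bm p_1,\bm p_2,\bm p_3)$ maps $xu$ to $x^{\bm p_1}$ followed by the image of $u$ under $(\bm p_2,\bm p_3,\bm p_1|_x)$. By induction on the input length, every state of $\T_Y$ acts as the corresponding element of $F(P)^3$.
\end{proof}

We may thus identify $\Sg(\T_Y)$ with $\langle Q\rangle_+\subseteq F(P)^3$. Choosing one state of each colour gives a homomorphism $s\colon F(D)^3\to F(P)^3$ with $\kappa\circ s=\mathrm{id}$ and $s(Z)\subseteq Q$. In particular, $s$ embeds $\langle Y\rangle_+$ into $\Sg(\T_Y)$.

\paragraph{Definition of the Set $Y$.}
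Let $D_1=I$, $D_2=\Lambda\uplus\{\#\}$ and $D_3=\{a,b,c,d\}$ for new symbols $\#,a,b,c,d$. For every $i\in I$, we put six triples into $Y$:
\begin{align*}
 U_1(i)&=(i,\varphi(i),ca), & U_2(i)&=(i,\varphi(i),ba), & U_3(i)&=(i,\varphi(i)\#,bd),\\
 V_1(i)&=(i,\psi(i),c),     & V_2(i)&=(i,\psi(i),ab),    & V_3(i)&=(i,\psi(i)\#,abd).
\end{align*}
The third entries will force one side of a relation to use $\varphi$ and the other side to use $\psi$. Let $\T=\T_Y$.

Every element of $Z$ contains exactly one letter from $I$. Counting these letters in the colouring shows:

\begin{fact}\label{fct:length}
Both sides of any relation of $\T$ have the same length. In particular, $\Sg(\T)$ has a length function and $\Mon(\T)$ has a proper one.
\end{fact}

\paragraph{Correctness.}
We begin by turning a solution into a relation.

\begin{lemma}\label{lem:solution}
If the \textsc{PCP} instance has a solution, then neither $\Sg(\T)$ nor $\Mon(\T)$ is free.
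\end{lemma}
\begin{proof}
Let $\bm i=i_1\dots i_m$ be a solution. Replacing it by its square, we may assume $m\ge2$. Then
\[
 U_1(i_1)U_2(i_2)\cdots U_2(i_{m-1})U_3(i_m)
 =V_1(i_1)V_2(i_2)\cdots V_2(i_{m-1})V_3(i_m),
\]
since both sides equal $(\bm i,\varphi(\bm i)\#,c(ab)^{m-1}d)$. Applying $s$ gives a proper relation of $\T$.

The states are pairwise different elements of $\Sg(\T)$, and none of them is a product of two elements by Fact~\ref{fct:length}. So $Q$ is the only possible basis, and $\Sg(\T)$ is not free. Fact~\ref{fct:length} also shows that $\Sg(\T)$ is $\Mon(\T)$ without its neutral element. Hence, $\Mon(\T)$ is not free either.
\end{proof}

\paragraph{Converse Direction.}
If there is no solution, we show in turn that $Y$, $Z$ and $Q$ are codes.

\begin{lemma}\label{lem:Ycode}
If the \textsc{PCP} instance has no solution, then $Y$ is a code.
\end{lemma}
\begin{proof}
Suppose that two different sequences over $Y$ have the same product. By their first entries, they have the same length and use the same indices in the same order, so we omit the indices. After cancelling, their first factors differ. The third entries of these factors are different and one is a prefix of the other. They are therefore $ca$ and $c$, or $abd$ and $ab$. The latter is impossible since no third entry starts with $d$. By symmetry, the first sequence starts with $U_1$ and the second with $V_1$.

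Assume that the sequences start with $U_1U_2^{j}$ and $V_1V_2^{j}$ for some $j\geq 0$. The third entries of these products are $wa$ and $w$ for $w=c(ab)^j$, so both sequences continue. The next factor of the second sequence has to supply an $a$ and is $V_2$ or $V_3$. The next factor of the first one then has to supply a $b$ and is $U_2$ or $U_3$. The combination $U_2,V_3$ gives the incompatible words $waba$ and $wabd$. The combination $U_3,V_2$ gives $wabd$ and $wab$ and requires a third entry starting with $d$. This leaves $U_2,V_2$ and $U_3,V_3$.

As the sequences are finite, they start with $U_1U_2^jU_3$ and $V_1V_2^jV_3$ for some $j$. Comparing the second entries up to the first $\#$ yields a solution.
\end{proof}

\begin{lemma}\label{lem:free}
If the \textsc{PCP} instance has no solution, then $\T$ has no proper relation.
\end{lemma}
\begin{proof}
The $\nu$-th entry of an element of $\rho^j(Y)$ is a non-empty positive word over $D_{\nu+j}$. Cut a sequence over $Z$ into maximal blocks of factors from the same set $\rho^j(Y)$. In each entry of the product, the blocks correspond exactly to the maximal factors over a single one of the alphabets $D_1,D_2,D_3$. Thus, the product determines the number of blocks as well as the exponent $j$ and the product of each block. By Lemma~\ref{lem:Ycode}, it determines the whole sequence. So $Z$ is a code.

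Now consider two sequences over $Q$ with the same product in $F(P)^3$. Their colourings have the same product and are, therefore, the same sequence over $Z$. In particular, corresponding factors have entries of the same lengths. In each entry, we thus have two factorizations of one positive word over $P$ at the same positions. Hence, the two sequences coincide, and Proposition~\ref{prop:transfer} concludes the proof.
\end{proof}

\paragraph{Main Theorem and other Consequences.}
Over a single letter, every automaton generates the trivial semigroup. We can now cover all other alphabets.

\begin{theorem}\label{thm:main}
For each of the questions listed below, the problem
\problem[any alphabet $\Sigma$ with $|\Sigma|\ge2$]{a bireversible automaton $\T=(Q,\Sigma,\delta)$}{%
\textnormal{(1)} is $\Sg(\T)$ a free semigroup?\newline
\textnormal{(2)} is $\Mon(\T)$ a free monoid?\newline
\textnormal{(3)} is $\Sg(\T)\simeq Q^+$?\newline
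\textnormal{(4)} is $\Mon(\T)\simeq(Q\setminus\{e\})^*$, for a given identity state $e$?\newline
\textnormal{(5)} is $\Sg(\T)$ (respectively, $\Mon(\T)$) equidivisible?}
is undecidable.
\end{theorem}
\begin{proof}
Let $\Sigma=\{0,1\}$. By Lemmas~\ref{lem:solution} and~\ref{lem:free}, the answer to each of (1), (2) and (3) for the automaton constructed above is positive if and only if the \textsc{PCP} instance has no solution. The same holds for (5) by Fact~\ref{fct:length} and Levi's lemma. For (4), add a new state $e$ with the transitions $\trans{e}{x}{x}{e}$. This preserves bireversibility and the generated monoid.

For a larger alphabet, add the loops $\trans{q}{x}{x}{q}$ for all states $q$ and all new letters $x$. The automaton remains bireversible. It ignores the new letters, so its relations do not change.
\end{proof}

So far, all entries in $Y$ were positive words. Using inverses and Mihailova's fibre product construction \cite{Mih}, we can also treat the other condition in Levi's lemma.

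\begin{theorem}\label{thm:length}
The problems
\problem[any alphabet $\Sigma$ with $|\Sigma|\ge2$]{a bireversible automaton $\T$ over $\Sigma$}{does $\Sg(\T)$ (respectively, $\Mon(\T)$) have a (proper) length function?}
are undecidable.
\end{theorem}
\begin{proof}
As before, it suffices to consider $\Sigma=\{0,1\}$. Fix a torsion-free, finitely presented group $H=\langle A\mid R\rangle$ with undecidable word problem. (There is even one of cohomological dimension two \cite{CM}.) Let $F=F(A\uplus\{t\})$. Given a non-empty reduced word $g$ over $A^\pm$, let $Y\subseteq F\times F\times F(\{z\})$ consist of
\[
 (a^{\sigma},a^{\sigma},z),\qquad (r^{\sigma},1,z)\qquad\text{and}\qquad
 y=(gtg^{-1}t^{-1},1,1)
\]
for all $a\in A\uplus\{t\}$, $r\in R$ and $\sigma=\pm1$. We use disjoint copies of the bases of the three factors as $D_1,D_2,D_3$ and form $\T_Y$.

Suppose that $g=1$ in $H$. Then $g$ is a product of conjugates of relators and their inverses. Consequently, $\langle Y\rangle_+$ contains $\gamma=(g,1,z^m)$ and $\bar\gamma=(g^{-1},1,z^m)$ for some $m$. With $\tau=(t,t,z)$ and $\bar\tau=(t^{-1},t^{-1},z)$, we have
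\[
 \gamma\,\tau\,\bar\gamma\,\bar\tau=y\,\gamma\,\bar\gamma\,\tau\,\bar\tau .
\]
So every homomorphism $\Sg(\T_Y)\to(\mathbb N,+)$ vanishes at $s(y)\neq1$, and neither kind of length function exists.

Suppose that $g\ne1$ in $H$. Then $g$ has infinite order. Working on each coset $h\langle g\rangle$ separately, we find $f\colon H\to\mathbb Z$ with $f(hg)=f(h)+1$ for all $h\in H$. Let $F$ act on $H\times\mathbb Z$ from the right by
\[
 (h,j)^a=(ha,j)\quad(a\in A),\qquad (h,j)^t=(h,j+f(h)).
\]
The relators act trivially. The word $gtg^{-1}t^{-1}$ acts as $\zeta\colon(h,j)\mapsto(h,j+1)$, which commutes with the action of $F$. Hence, the triples $(w,w',z^m)$ for which $w$ acts as $w'\zeta^{m'}$ for some (necessarily unique) $m'\in\mathbb Z$ form a group containing $Y$. On this group, $\ell(w,w',z^m)=m+m'$ is a homomorphism, and it has the value $1$ on all of $Y$.

Let $\pi_j$ be the endomorphism of $F(D)^3$ that erases from the $\nu$-th entry all colours outside $D_{\nu+j}$. It fixes $\rho^j(Y)$ pointwise and maps the other two rotations of $Y$ to the neutral element. Therefore, $\sum_{j=0}^2\ell\circ\rho^{-j}\circ\pi_j\circ\kappa$ is a well-defined homomorphism on $\Mon(\T_Y)$ with the value $1$ at every state. It is a proper length function and restricts to a length function of $\Sg(\T_Y)$.
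\end{proof}

\section{The Freeness Problem for Two States}

We now fix the state set $Q=\{0,1\}$, whose elements we call \emph{bits}, and let the alphabet grow. (Fixing both would leave only finitely many automata.)

It is convenient to describe the dual automaton. A \emph{scanner} is a deterministic machine with finitely many \emph{configurations} that reads a bit sequence from left to right and writes one bit for each bit it reads. Finitely many scanners define an automaton with state set $Q$. Its letters are the configurations of all scanners, and it has the transition $\trans{p}{x}{y}{q}$ if reading $p$ in configuration $x$ writes $q$ and leads to $y$. Then $\bm p|_x$ is the sequence written on input $\bm p$, and $x^{\bm p}$ is the final configuration. The difficulty is that a scanner may be started in \emph{any} configuration.

The plan is to hide the bit that follows the \emph{marker} $\mu=00110$. It will only be revealed if the subsequent bits fail to encode a solution.

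\paragraph{Records.}
A \emph{record} for $\bm i=i_1\dots i_m\in I^+$ is obtained from a bit sequence
\[
 1^{i_1}0\,\bm a_1\bm b_1\;\cdots\;1^{i_m}0\,\bm a_m\bm b_m\;0
 \qquad\text{with } |\bm a_j|=|\varphi(i_j)|,\quad|\bm b_j|=|\psi(i_j)|
\]
by inserting a \emph{padding bit} $0$ in front of every bit. The bits of $\bm a_1\dots\bm a_m$ are the \emph{upper flags} and correspond to the letters of $\varphi(\bm i)$. Likewise, the bits of $\bm b_1\dots\bm b_m$ are the \emph{lower flags} and correspond to the letters of $\psi(\bm i)$. With finite memory, one can parse a record from left to right, recognize its end and know the letter belonging to each flag. A record $\bm v$ has length at least $10$. For any bit $\xi$, the sequence $0\xi\bm v$ has no factor $11$. Hence:
\begin{equation}\label{eq:last}
 \text{in $\bm w\mu\xi\bm v$, no occurrence of $\mu$ ends later than the displayed one.}
\end{equation}

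\paragraph{Definition of the Automaton $\T$.}
We use four scanners.
\begin{itemize}
\item \textsc{Shift} stores the last six bits $c_1\dots c_6$ it has read. On reading $p$, it moves to $c_2\dots c_6p$. It writes $0$ if $c_1\dots c_5=\mu$ and writes $c_6$ otherwise.

\item \textsc{Clear} has two configurations. While \emph{waiting}, it writes $0$, and reading a $1$ takes it to \emph{done}. There it stays and copies its input.

\item \textsc{Reset} and \textsc{Step} work in phases. While \emph{searching}, they copy the input and keep the last five bits in a \emph{window}. If the window holds $\mu$, they copy and store the next bit $\xi$ and start \emph{parsing}.

While parsing, they expect a record, alternating between padding bits and other bits, and copy everything except the flags. \textsc{Reset} writes $0$ for every flag. \textsc{Step} changes the first upper flag with value $0$ and the first lower flag with value $0$ to $1$ and copies the other flags. It remembers the two corresponding letters, using the symbol $\bot$ if there is no such flag.

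As soon as the input violates the format of a record, both scanners enter $\mathit{fail}_\xi$. At the end of the record, \textsc{Reset} enters \emph{done}. \textsc{Step} enters \emph{done} if its two remembered symbols agree and $\mathit{fail}_\xi$ otherwise. The scanners stay in these configurations and copy the remaining input. Note that $\xi$ is remembered while parsing and in $\mathit{fail}_\xi$, but not in \emph{done}.
\end{itemize}
Finally, we equip \textsc{Clear}, \textsc{Reset} and \textsc{Step} with a \emph{guard}. It adds two registers to the configuration, which hold the last five bits read and the last five bits written. Whenever the first register holds $\mu$ but the second does not, the next bit written is forced to be $0$. The guard has no other effect.

Let $\T$ be the two-state automaton defined by \textsc{Shift} and the three guarded scanners. It can be computed from the \textsc{PCP} instance.

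\paragraph{Correctness.}
The marker synchronizes the guarded scanners.

\begin{fact}\label{fct:sync}
After reading $\mu$ from an arbitrary configuration, a guarded scanner is in done, $\mathit{fail}_0$ or $\mathit{fail}_1$, or it is searching with $\mu$ in its window.
\end{fact}
\begin{proof}
\textsc{Clear} is done after reading a $1$. For the other two scanners, consider the factor $11$ of $\mu$. If the scanner is parsing before this factor or stores its first bit, then it either stops parsing at the first bit or finds a $1$ in place of a padding bit. It cannot store the second bit, because $\mu$ does not end in $1$. So it is not parsing after $11$. If it is still searching, its window ends in $0011$ and holds $\mu$ one step later.
\end{proof}

\begin{lemma}\label{lem:twoSolution}
If the \textsc{PCP} instance has a solution, then $\Sg(\T)$ and $\Mon(\T)$ are not cancellative and, thus, not free.
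\end{lemma}
\begin{proof}
Let $\bm i$ be a solution. Let $V$ be the set of records for $\bm i$ whose upper flags and lower flags spell the same word from $1^*0^*$. We verify the hypothesis of Fact~\ref{fct:relations}(2) for
\[
 E=\{(\bm w\mu0\bm v,\ \bm w\mu1\bm v)\mid \bm w\in Q^*,\ \bm v\in V\}.
\]
Run a scanner on $\bm w\mu\xi\bm v$ from an arbitrary configuration.

\textsc{Shift} writes $0$ instead of the delayed copy of $\xi$. By \eqref{eq:last}, it merely delays all later bits. So its output does not depend on $\xi$. Neither does its final configuration, since $|\bm v|\ge6$.

A guarded scanner writes some $\bm w'$, independent of $\xi$, while it reads $\bm w\mu$. By \eqref{eq:last}, the guard can afterwards only affect the position of $\xi$. By Fact~\ref{fct:sync}, the scanner either copies $\bm v$ or parses it from its beginning. In the latter case, it writes a record from $V$ and ends in \emph{done}, because $\varphi(\bm i)=\psi(\bm i)$. In both cases, $\bm v$ is replaced by some $\bm v'\in V$ that does not depend on $\xi$. Since $|\bm v|\geq5$, the final configuration, including the registers, does not depend on $\xi$ either. If $\bm w'$ ends in $\mu$, the two outputs are $\bm w'0\bm v'$ and $\bm w'1\bm v'$ and form a pair in $E$. Otherwise, the guard makes both equal to $\bm w'0\bm v'$.

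Hence, $\mu0\bm v=_\T\mu1\bm v$ for $\bm v\in V$. However, $0\neq_\T1$, as these bits lead \textsc{Shift} to different configurations.
\end{proof}

\paragraph{Converse Direction.}
We move the first difference in a relation until it is hidden and then run the test.

\begin{lemma}\label{lem:twoFree}
If $\T$ has a proper relation, then the \textsc{PCP} instance has a solution.
\end{lemma}
\begin{proof}
There is a proper relation whose sides have the same length. Indeed, if $\bm p=_\T\bm q$ and $|\bm p|<|\bm q|$, we can take $\bm p\xi\bm q=_\T\bm q\xi\bm p$, where $\xi$ differs from the bit of $\bm q$ at position $|\bm p|+1$. Fix such a length. Among the proper relations
\[
 \bm u0\bm p'=_\T\bm u1\bm q'
\]
with both sides of this length, choose one where $\bm u$ is as long as possible and, subject to this, contains as few ones as possible. We use Fact~\ref{fct:relations}(1) throughout.

First, $\bm u$ ends in $\mu$. Otherwise, start \textsc{Shift} in $111111$ and note that $111111\bm u$ does not end in $\mu$ either. If $\bm p'$ is empty, the two final configurations differ, which is impossible. If it is not empty, the two outputs first differ at position $|\bm u|+2$, contradicting our choice. So $\bm u=\bm w\mu$ for some $\bm w$.

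Second, $\bm w\in0^*$. Otherwise, start \textsc{Clear} in \emph{waiting} with zeros in both registers. It removes the first $1$ of $\bm w$ and never turns a $0$ into a $1$. Any further change is made by the guard and concerns a bit preceded by $10$. The ones in the displayed $\mu$ are preceded by $00$ and $01$. So this marker is written unchanged, and the bit after it is copied. We obtain a relation whose common prefix has the same length but fewer ones, which is again a contradiction.

Now consider any relation $0^j\mu0\bm p'=_\T0^j\mu1\bm q'$. Start \textsc{Reset} or \textsc{Step} in the searching phase with zeros in the window and the registers. The scanner stores $0$ on the left-hand side and $1$ on the right-hand side. The final configurations agree, so both runs end in \emph{done}. In particular, $\bm p'$ begins with a record for some $\bm i\in I^+$. The prefix $0^j\mu$ is copied, and by \eqref{eq:last} the guard does not intervene up to the end of this record. The two outputs therefore form a relation of the same shape, with a record for the same $\bm i$ on the left.

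We may thus apply \textsc{Reset} once and then \textsc{Step} arbitrarily often, and every run ends in \emph{done}. On the left, the $m$-th run of \textsc{Step} compares the $m$-th letters of $\varphi(\bm i)$ and $\psi(\bm i)$, with $\bot$ in place of a missing letter. Hence, $\varphi(\bm i)=\psi(\bm i)$.
\end{proof}

Lemmas~\ref{lem:twoSolution} and~\ref{lem:twoFree} prove the following theorem. It is optimal since automata with one state generate finite semigroups.

\begin{theorem}\label{thm:two}
For each of the questions listed below, the problem
\problem[a state set $Q$ with $|Q|=2$]{an automaton $\T=(Q,\Sigma,\delta)$}{%
\textnormal{(1)} is $\Sg(\T)$ a free semigroup?\newline
\textnormal{(2)} is $\Mon(\T)$ a free monoid?\newline
\textnormal{(3)} is $\Sg(\T)\simeq Q^+$?}
is undecidable.
\end{theorem}

\section{Monoids of Linear Activity}

Following Bartholdi, Godin, Klimann and Picantin \cite{BGKP}, the \emph{activity} of a state $q$ is the function that maps $m$ to the number of output words $u^q$ with $u\in\Sigma^m$ and $q|_u\neq_\T\eps$. We reach linear activity by modifying the reduction of \cite{DRW}. We keep its test letter $\iota$ but replace the underlying free automaton by letters that read a state sequence one state at a time.

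\paragraph{Definition of the Automaton $\T$.}
Let $B=\Lambda\uplus I\uplus\{\#_1,\#_2\}$. The alphabet consists of $k$ (keep), $d$ (delete), $r$ (read), the letters $\iota,\alpha,\alpha',\beta,\beta',f_\alpha,f_\beta,f$ and a \emph{name} $[q]$ for every $q\in B$. The names are distinct except that $[\#_1]=[\#_2]$. For $q\in B$, we define a letter $x^q$ and a word $q|_x\in B^*$ as follows.
\begin{center}
\begin{tabular}{llll}\toprule
 $x$ & $q$ & $x^q$ & $q|_x$\\\midrule
 $k$ & any & $k$ & $q$\\
 $d$ & any & $k$ & $\eps$\\
 $r$ & any & $[q]$ & $\eps$\\
 $\iota$ & $\#_1$ & $\alpha$ & $\eps$\\
 $\iota$ & $\#_2$ & $\beta$ & $\eps$\\
 $\alpha,\alpha'$ & $i\in I$ & $\alpha'$ & $\varphi(i)$\\
 $\beta,\beta'$ & $i\in I$ & $\beta'$ & $\psi(i)$\\
 $\alpha',\beta'$ & $\#_1,\#_2$ & $f$ & $\eps$\\
 $\alpha,\alpha'$ & remaining cases & $f_\alpha$ & $\eps$\\
 $\beta,\beta'$ & remaining cases & $f_\beta$ & $\eps$\\\bottomrule
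\end{tabular}
\end{center}
In all other cases, $x^q=x$ and $q|_x=\eps$. The rules \eqref{eq:rules} define an action of $B^*$, and Fact~\ref{fct:relations} applies to it unchanged.

Let $L$ be the maximal length of the words $\varphi(i)$ and $\psi(i)$. The sections of $w\in\Lambda^+$ are $w$ at $k$, the word $w$ without its first letter at $d$, and $\eps$ at all other letters. Thus, $Q=B\cup\{w\in\Lambda^*\mid |w|\le L\}$ is closed under taking sections. It is the state set of an automaton $\T$ whose monoid is generated by $B$. A run that avoids the state $\eps$ outputs only the letter $k$, except for at most one $\alpha'$ or $\beta'$. So every state has activity at most $2m+1$.

\begin{theorem}\label{thm:linear}
The problem
\problem{an automaton $\T$ all of whose states have at most linear activity}{is $\Mon(\T)$ a free monoid?}
is undecidable.
\end{theorem}
\begin{proof}
Let $\bm i$ be a solution and consider the pair $(\#_1\bm i\#_1,\#_2\bm i\#_1)$. At $k$, both sides output $k$ and the pair is reproduced. At $\iota$, both output $f$ and have the section $\varphi(\bm i)=\psi(\bm i)$. At every other letter, already $\#_1$ and $\#_2$ have the same output and the same section. So the pair is a relation. Since $\iota^{\#_1}\ne\iota^{\#_2}$, the monoid is not cancellative and not free.

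Conversely, suppose that $\Mon(\T)$ is not free. Then $\bm p=_\T\bm q$ for two different words $\bm p,\bm q\in B^*$. Taking the section at $d$ deletes the first symbol of a word. The output at $r$ is the name of the first symbol, or $r$ for the empty word. Hence, the two sides of any relation have the same sequence of names. After deleting the common prefix, we may assume that $\bm p$ starts with $\#_1$ and $\bm q$ with $\#_2$. Then
\[
 \iota^{\bm p}\in\{\alpha,\alpha',f_\alpha,f\}\qquad\text{and}\qquad
 \iota^{\bm q}\in\{\beta,\beta',f_\beta,f\},
\]
so both are $f$. This means that both words continue with some $\bm i\in I^+$ followed by $\#_1$ or $\#_2$, and $\bm i$ is the same for both because the names agree. The sections at $\iota$ give $\varphi(\bm i)=_\T\psi(\bm i)$. Comparing names once more shows that $\bm i$ is a solution.
\end{proof}

\section{Free Presentations of Groups}\label{sec:groups}

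In Section~\ref{sec:binary}, three projections, none of which is injective, may together embed a free semigroup. This cannot happen for a free group: any two non-trivial normal subgroups of a free group intersect non-trivially, since they would otherwise commute and give a subgroup $\mathbb Z^2$. The same observation shows that only bireversible automata matter for free presentations of groups. Bireversible components already appear in the freeness obstructions of D'Angeli and Rodaro \cite{DR}. The following proposition is closely related to their work, and we claim no priority for this connection.

Let $\T=(Q,\Sigma,\delta)$ be invertible with $|Q|\ge2$, and let $F=F(Q)$. Let $\Sigma_0$ be the union of those orbits of $F$ in $\Sigma$ on which $\T$ restricts to a bireversible automaton.

\begin{proposition}\label{prop:groups}
The group $F$ acts faithfully on $\Sigma^*$ if and only if it acts faithfully on $\Sigma_0^*$.
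\end{proposition}
\begin{proof}
For an orbit $O\subseteq\Sigma$, consider the graph on $O$ that has an edge from $x$ to $y$ labelled by $q$ for every transition $\trans{p}{x}{y}{q}$. It is the Schreier graph of the action with new labels. Its fundamental group at $x$ is the stabilizer $F_x$, which has rank $|O|(|Q|-1)+1$. Reading labels is the homomorphism $\theta_x\colon F_x\to F$, $g\mapsto g|_x$.

If $O\subseteq\Sigma_0$, no two edges with the same label share their start or their end. So $\theta_x$ preserves the length of reduced words. Otherwise, Stallings folding \cite{Sta} yields a graph with $m\le|O|$ vertices that has at most $m|Q|$ and fewer than $|O||Q|$ edges. Its fundamental group is isomorphic to $\theta_x(F_x)$ and has smaller rank than $F_x$. So $\theta_x$ is not injective.

Let $H\le F$ be the finite index subgroup fixing all letters, and let $K$ consist of all $g\in H$ with $g|_x=1$ for every $x\notin\Sigma_0$. As a finite intersection of non-trivial normal subgroups of $H$, the group $K$ is non-trivial. It is normal in $F$ because $(hgh^{-1})|_x=h|_x\,g|_{x^h}\,(h|_x)^{-1}$ for $g\in H$ and $h\in F$.

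Suppose that the kernel $N$ of the action on $\Sigma_0^*$ is non-trivial. Choose $1\neq g_0\in N\cap K$. Let $W$ be the finite set of elements of $N$ that are at most as long as $g_0$, and let $G=\langle W\rangle$. For $x\in\Sigma_0$, the map $\theta_x$ is a length-preserving endomorphism of $N$ and, thus, permutes $W$. These maps therefore generate a finite group $\Theta$ of automorphisms of $G$. Since $K\cap G$ is a non-trivial normal subgroup of the free group $G$, so is $K'=\bigcap_{\theta\in\Theta}\theta(K\cap G)$. The elements of $K'$ fix all letters and have all their sections in $K'$. Hence, they act trivially on $\Sigma^*$. The other implication is obvious.
\end{proof}

\section{Open Problems}

The most important remaining question is the freeness problem for automaton groups from \cite{GNS}. By Proposition~\ref{prop:groups}, its free presentation version (for at least two states) is equivalent to the following group analogue of Theorem~\ref{thm:main}.

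\begin{openproblem}
Is the problem
\problem{a bireversible automaton $\T=(Q,\Sigma,\delta)$}{does $F(Q)$ act faithfully on $\Sigma^*$?}
decidable?
\end{openproblem}

Theorem~\ref{thm:linear} leaves one level of the activity hierarchy undetermined. The authors of \cite{DRW} expect a positive answer there.

\begin{openproblem}
Is freeness decidable for automaton monoids of bounded activity?
\end{openproblem}

Finally, the automata in Theorem~\ref{thm:two} are neither invertible nor reversible, while assuming both properties makes the problem decidable \cite{Kli}.

\begin{openproblem}
Is it decidable whether an invertible automaton with two states generates a free semigroup?
\end{openproblem}

\begin{thebibliography}{99}\small
\bibitem{BGKP} L.~Bartholdi, T.~Godin, I.~Klimann and M.~Picantin. A new hierarchy for automaton semigroups. \emph{Internat. J. Found. Comput. Sci.} 31, 2020. arXiv:1803.09991.
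\bibitem{BS} A.~M. Brunner and S.~Sidki. The generation of $GL(n,\mathbb Z)$ by finite state automata. \emph{Internat. J. Algebra Comput.} 8, 1998.
\bibitem{CHK} J.~Cassaigne, T.~Harju and J.~Karhum\"aki. On the undecidability of freeness of matrix semigroups. \emph{Internat. J. Algebra Comput.} 9, 1999.
\bibitem{CM} D.~J. Collins and C.~F. Miller~III. The word problem in groups of cohomological dimension~2. In \emph{Groups St Andrews 1997 in Bath, I}. Cambridge University Press, 1999.
\bibitem{DR} D.~D'Angeli and E.~Rodaro. Freeness obstructions for self-similar groups acting on rooted trees. arXiv:2504.11048.
\bibitem{DRW20} D.~D'Angeli, E.~Rodaro and J.~Ph. W\"achter. Automaton semigroups and groups: on the undecidability of problems related to freeness and finiteness. \emph{Israel J. Math.} 237, 2020. Erratum: \emph{Israel J. Math.} 245, 2021.
\bibitem{DRW} D.~D'Angeli, E.~Rodaro and J.~Ph. W\"achter. The freeness problem for automaton semigroups. arXiv:2402.01372 (full version, whose numbering we use). Conference version in \emph{MFCS 2024}, LIPIcs 306, article 44.
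\bibitem{Gil} P.~Gillibert. The finiteness problem for automaton semigroups is undecidable. \emph{Internat. J. Algebra Comput.} 24, 2014.
\bibitem{GNS} R.~I. Grigorchuk, V.~V. Nekrashevych and V.~I. Sushchanski\u{\i}. Automata, dynamical systems, and groups. \emph{Proc. Steklov Inst. Math.} 231, 2000.
\bibitem{How} J.~M. Howie. \emph{Fundamentals of Semigroup Theory}. Clarendon Press, 1995.
\bibitem{KBS} D.~A. Klarner, J.-C. Birget and W.~Satterfield. On the undecidability of the freeness of integer matrix semigroups. \emph{Internat. J. Algebra Comput.} 1, 1991.
\bibitem{Kli} I.~Klimann. The finiteness of a group generated by a 2-letter invertible-reversible Mealy automaton is decidable. In \emph{STACS 2013}. arXiv:1208.6324.
\bibitem{Mih} K.~A. Mihailova. The occurrence problem for direct products of groups. \emph{Dokl. Akad. Nauk SSSR} 119, 1958.
\bibitem{Nek} V.~Nekrashevych. \emph{Self-Similar Groups}. American Mathematical Society, 2005.
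\bibitem{Post} E.~L. Post. A variant of a recursively unsolvable problem. \emph{Bull. Amer. Math. Soc.} 52, 1946.
\bibitem{Sta} J.~R. Stallings. Topology of finite graphs. \emph{Invent. Math.} 71, 1983.
\bibitem{VV} M.~Vorobets and Y.~Vorobets. On a series of finite automata defining free transformation groups. \emph{Groups Geom. Dyn.} 4, 2010. arXiv:math/0604328.
\bibitem{YZ} J.~Yang and X.~Zhang. Undecidability of free generation by two integral matrices. arXiv:2612.10525.
\end{thebibliography}
\end{document}
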